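\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Add}{Add}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\rest}{\mathbin{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Many Cohen reals from a few: a simpler proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gitik and Golshani found models of $ZFC$ with the same cardinals and reals such that $\kappa$ Cohen reals over the larger model yield $\kappa^+$ Cohen reals over the smaller, where $\kappa$ can be the first fixed point of the $\aleph$-function but no less. We give a short self-contained proof from the same large cardinal hypothesis.
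\end{abstract}
\maketitle

\section{Introduction}

Continuing the work in \cite{G,GG1}, Gitik and Golshani proved the following theorem \cite[Corollaries 3.8, 4.2 and 5.14]{GG2}.\footnote{We write $\CC(I)$ for the poset of finite partial functions from $I\times\omega$ to $2$. ``$\lambda$ Cohen reals over $V$'' means a $\CC(\lambda)$-generic over $V$. In all posets, stronger conditions are smaller.}

\begin{theorem}\label{main}
In $(a)$ and $(c)$, assume $GCH$ and let $\kappa$ be a cardinal of cofinality $\omega$ with $\kappa$ measurable cardinals below it.
\begin{itemize}
\item[$(a)$] $V$ has a generic extension $V_1$ with the same cardinals and reals such that adding $\kappa$ Cohen reals over $V_1$ adds $\kappa^+$ Cohen reals over $V$.
\item[$(b)$] No pair of models with the same cardinals and reals behaves in this way at an infinite cardinal below the first fixed point of the $\aleph$-function.
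\item[$(c)$] $V$ has generic extensions $V_1\subseteq V_2$ with the same cardinals and reals, in which $\kappa$ is the first fixed point, such that adding $\kappa$ Cohen reals over $V_2$ adds $\kappa^+$ Cohen reals over $V_1$.
\end{itemize}
\end{theorem}

We reprove all three parts. As in \cite{GG2}, we first add Prikry points and then force, by initial segments, a partition of $\kappa^+$ into $\kappa$ sets almost disjoint from all countable ground model sets. The two hard steps of \cite{GG2} are replaced.

The first is the distributivity of the partition forcing. We keep from \cite{GG2} the idea of padding conditions with colours from disjoint sets, but we meet a dense set at step $i$ only when $i$ is a Prikry point. A countable ground model set then sees finitely many such steps. This removes the chain of elementary submodels, the prescribed cofinalities and the cofinal sequences attached to them.

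The second is the passage to the first fixed point. In \cite{GG2} it takes two more Prikry iterations with interleaved collapses, a projection between them, and the homogeneity of the quotient. We collapse beforehand. What remains of the measures is enough for the proof of $(a)$, so $(a)$ and $(c)$ become instances of one theorem, and $(c)$ no longer needs $GCH$.

The tools are known. What remains of a measure after a L\'evy collapse was found by Laver and by Galvin, Jech and Magidor \cite{GJM}. Namba forcing with ideals goes back to Bukovsk\'y and Copl\'akov\'a-Hartov\'a \cite{BC}; see also \cite{JL}. Our first forcing is a one-point version of Magidor's iteration \cite{M}. For measures this version is mentioned in \cite[Remark 3.7]{GG2}, and Jakob and Poveda \cite{JP} use a product of this kind with ideals for another purpose. We prove what we need about these tools. Sections 2 and 4 streamline the corresponding arguments of \cite{GG2}. The separate core model argument of \cite{GG2}, which shows that the measurable cardinals are necessary, is not treated here.

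\section{Cohen reals from a thin colouring}

Let $V\subseteq V_1$ be models of $ZFC$ with the same ordinals. A set of ordinals in $V_1$ is \emph{thin over $V$} if it has finite intersection with every countable set of $V$. A function is thin over $V$ if all its fibres are. We call its values colours.

\begin{theorem}\label{cohen}
Suppose that in $V_1$, $\kappa<\lambda\leq\kappa^{\aleph_0}$ are infinite cardinals and $c:\lambda\to\kappa$ is thin over $V$. Then adding $\kappa$ Cohen reals over $V_1$ adds $\lambda$ Cohen reals over $V$.
\end{theorem}

\begin{remark}\label{konig}
If $\kappa$ has cofinality $\omega$, then $\kappa^+\leq\kappa^{\aleph_0}$ by K\"onig's theorem. The generic shift $K$ below comes from \cite{GG1,GG2}; the increasing sequence of functions used there is not needed.
\end{remark}

\begin{proof}[Proof of Theorem \ref{cohen}]
In $V_1$ fix distinct functions $f_\alpha:\omega\to\kappa$, $\alpha<\lambda$. Forcing with $\CC(\kappa)$ is equivalent to adding functions $U:\kappa\times\kappa^{<\omega}\to2$ and $K:\kappa\to\omega$ by pairs $(u,k)$ of finite approximations. Put
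\[
s(\alpha,n)=U\bigl(c(\alpha),\,f_\alpha\rest(K(c(\alpha))+n)\bigr).
\]
In $V$, every maximal antichain of $\CC(\lambda)$ lies in $\CC(I)$ for some countable $I$. So, given a countable $I\subseteq\lambda$ in $V$, a dense $D\subseteq\CC(I)$ and a condition $(u,k)$, it suffices to extend $(u,k)$ so as to force that $s$ contains a member of $D$.

Extend $k$ so that $\dom u\subseteq\dom k\times\kappa^{<\omega}$, and call the colours in $\dom k$ old. The set $J$ of those $\alpha\in I$ whose colour is old is finite. Choose $N$ above the lengths of the sequences occurring in $u$ and such that the $f_\alpha\rest N$, $\alpha\in J$, are distinct. Extend $u$ to the points $(c(\alpha),f_\alpha\rest m)$ with $\alpha\in J$ and $m<N$. Now $(u,k)$ decides $s$ on the finite set
\[
E=\{(\alpha,n):\alpha\in J,\ k(c(\alpha))+n<N\}.
\]
Take $b\in D$ extending these values. Choose $N'$ such that the $f_\alpha\rest N'$ are distinct for the $\alpha$ occurring in $b$, and let $k$ take the value $N'$ at the new colours of these $\alpha$. The points
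\[
\bigl(c(\alpha),\,f_\alpha\rest(k(c(\alpha))+n)\bigr),\qquad(\alpha,n)\in\dom b\setminus E,
\]
are distinct and lie outside $\dom u$. For old colours this holds by the choice of $N$. For new colours it holds by the choice of $N'$ and because they do not occur in $u$. Give each of these points the value $b(\alpha,n)$. The resulting condition forces $b\subseteq s$.
\end{proof}

\section{Forcing a thin colouring}

\begin{definition}
Let $X\subseteq\kappa$ be a set of uncountable regular cardinals such that
\begin{equation}\tag{S}
|X|=\kappa,\quad\text{and}\quad|X\cap\theta|<\theta\ \text{ for every infinite cardinal }\theta<\kappa.
\end{equation}
For $\xi\in X$ put $\lambda_\xi=\max(\omega,\sup(X\cap\xi))$, so that $\lambda_\xi<\xi$. A \emph{system of large sets on $\kappa$} assigns to each $\xi$ in such a set $X$ a nonempty family $\LL_\xi$ of unbounded subsets of $\xi$, called large, such that:
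\begin{itemize}
\item[(L1)] every function from a large set to an ordinal below $\xi$ is constant on a large subset;
\item[(L2)] the intersection of a decreasing sequence of large sets of length less than $\lambda_\xi^{++}$ contains a large set.
\end{itemize}
\end{definition}

\begin{theorem}\label{thin}
Suppose that $\kappa$ is singular, $2^\theta=\theta^+$ for all infinite cardinals $\theta\leq\kappa$, and there is a system of large sets on $\kappa$. Then some generic extension with the same cofinalities and reals contains a function $c:\kappa^+\to\kappa$ which is thin over $V$ and whose fibres all have size $\kappa^+$.
\end{theorem}

\begin{proof}
Let $\PP$ consist of the functions $p$ on $X$ such that each $p(\xi)\subseteq[\lambda_\xi,\xi)$ is either a member of $\LL_\xi$ or a singleton, and only finitely many are singletons. Order $\PP$ by coordinatewise inclusion. By (L1), a large subset of $\xi$ can be shrunk to avoid any bounded subset of $\xi$. In particular $\PP$ is nonempty.

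A generic filter $G$ selects one point of $[\lambda_\xi,\xi)$ for each $\xi\in X$. Let $T$ be the set of these points. Then $T$ is thin over $V$, since the large sets of any condition can all be shrunk to avoid a given countable set.

Let $\PP\rest\delta=\{p\rest\delta:p\in\PP\}$. This set has size at most $2^{\sup(X\cap\delta)}$. By (S), $\sup(X\cap\delta)<\delta$ for every regular $\delta$. Hence
\[
|\PP|\leq\kappa^+,\qquad|\PP\rest\xi|\leq\lambda_\xi^+\ \text{ for }\xi\in X,\qquad|\PP\rest\delta|\leq\delta\ \text{ for regular }\delta.
\]
For $r\in\PP\rest\delta$ and $q\in\PP$, let $r\cat q$ be $q$ with its initial part replaced by $r$. Write $q\leq_\delta p$ if $q\leq p$, $q\rest\delta=p\rest\delta$, and $q$ has no new singletons. For an infinite cardinal $\delta<\kappa$, (L2) gives:
\begin{itemize}
\item[(C)] if $p$ has a singleton at $\min(X\setminus\delta)$, then every $\leq_\delta$-decreasing sequence of length at most $\delta$ starting from $p$ has a $\leq_\delta$-lower bound.
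\end{itemize}

\begin{lemma}\label{values}
Let $\delta<\kappa$ and $p\Vdash\dot a<\theta$. If $\theta\in X$, assume that $p(\theta)$ is a singleton. Then there are $q\leq_\delta p$ and a set $A$ of size at most $|\PP\rest\delta|+\sup(X\cap\theta)$ such that $q\Vdash\dot a\in A$.
\end{lemma}

\begin{proof}
Let $Y=\{\eta\in X\setminus\delta:p(\eta)\text{ is large}\}$. Start with $q=p$, and shrink $q$ as follows for each $\eta\in Y$ in increasing order.
\begin{enumerate}
\item Treat in turn the pairs $(r,\nu)$ with $r\in\PP\rest\eta$ and $\nu\in q(\eta)$; there are at most $\eta$ of them. If possible, pass to a $\leq_{\eta+1}$-extension of $q$ for which $r\cat\{\nu\}\cat q$ forces $\dot a=\alpha$ for some $\alpha<\theta$, and put $v_\eta(r,\nu)=\alpha$. Here $\{\nu\}$ occupies coordinate $\eta$. If this is impossible, put $v_\eta(r,\nu)=\theta$.
\item If $\eta>\theta$, treat in turn each $r\in\PP\rest\eta$, and use (L1) to shrink $q(\eta)$ to a large set on which $v_\eta(r,\cdot)$ is constant.
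\end{enumerate}
Coordinate $\xi$ is shrunk at most $\lambda_\xi$ times before stage $\xi$, at most $\lambda_\xi^+$ times at stage $\xi$, and never afterwards. So (L2) carries us through the limit steps, and we end with a condition $q\leq_\delta p$.

Let $A$ consist of the values of the functions $v_\eta$ for $\eta\in Y\cap\theta$, together with the values of $\dot a$ forced by conditions $r\cat q$ with $r\in\PP\rest\delta$. It has the required size.

Suppose that some extension of $q$ forces $\dot a=\alpha$. We show that $\alpha\in A$. Take the least $\eta\in Y$ for which there is such an extension $s$ with no singleton at any coordinate of $Y$ above $\eta$. We may assume that $s(\eta)=\{\nu\}$. Let $r=s\rest\eta$. The part of $s$ above $\eta$ shows that step (1) succeeded for $(r,\nu)$, and $s$ extends the deciding condition obtained there. Thus $v_\eta(r,\nu)=\alpha$, and we are done if $\eta<\theta$.

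Otherwise $\eta>\theta$, as $\theta\notin Y$. By (2), $r\cat\{\nu'\}\cat q$ forces $\dot a=\alpha$ for every $\nu'\in q(\eta)$, and hence so does $r\cat q$. The finitely many singletons that $r\cat q$ has in $Y$ all lie below $\eta$, so minimality gives $\eta=\min Y$. Then $r\cat q=(r\rest\delta)\cat q$, and again $\alpha\in A$.
\end{proof}

\begin{lemma}\label{preserve}
$V[G]$ has the same reals and cofinalities as $V$, and satisfies $2^\kappa=\kappa^+$.
\end{lemma}

\begin{proof}
For $\delta=\omega$ and $\theta=2$, Lemma \ref{values} gives $|A|=1$. So by (C) we can decide all the digits of a real.

Suppose that $\theta$ is regular and $p$ forces that $\dot f:\delta\to\theta$ is cofinal, where $\delta<\theta$ is regular. Then $\theta\leq\kappa^+$ because $|\PP|\leq\kappa^+$, and $\delta<\kappa$ because $\kappa$ is singular. Extend $p$ to have a singleton at $\min(X\setminus\delta)$, and at $\theta$ if $\theta\in X$. Using (C), apply Lemma \ref{values} to each $\dot f(i)$ in turn. This confines the range of $\dot f$ to a ground model set of size at most $\delta+\sup(X\cap\theta)<\theta$, a contradiction.

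Finally let $\dot x$ name $x\subseteq\kappa$. For each $i\in x$ pick a condition in $G$ forcing $i\in\dot x$. As $|\PP|\leq\kappa^+$ and $\kappa^+$ is still regular, these conditions lie in a set $B\subseteq\PP$ of $V$ of size $\kappa$. So $x$ is determined by $G$ and $\{(p,i)\in B\times\kappa:p\Vdash i\in\dot x\}$, and $V$ has only $\kappa^+$ sets of this form.
\end{proof}

In $V[G]$, let $\QQ$ consist of the functions from ordinals below $\kappa^+$ to $\kappa$ which are thin over $V$, ordered by extension. Then $|\QQ|=\kappa^+$. A condition can be prolonged to any larger domain below $\kappa^+$ by any injection of the new points into $\kappa$.

\begin{lemma}\label{dist}
In $V[G]$, the intersection of fewer than $\kappa$ dense open subsets of $\QQ$ is dense.
\end{lemma}

\begin{proof}
Work in $V$. Suppose that $p$ forces $\dot c_0\in\dot\QQ$, and that we are given a name for a family of $\delta<\kappa$ dense open sets. Choose an infinite cardinal $\rho<\kappa$ with $|X\cap\rho|\geq\delta$. Then $|T\cap\rho|\geq\delta$, so the family can be listed as $\langle\dot D_i:i\in\dot T\cap\rho\rangle$. Split $\kappa$ into sets $Z_i$, $i<\rho$, of size $\kappa$. Take $p_0\leq p$ which has a singleton at $\min(X\setminus\rho)$ and decides $\dom\dot c_0$, say as $\beta_0$.

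For $i\leq\rho$ we build $\leq_\rho$-decreasing conditions $p_i$, increasing ordinals $\beta_i<\kappa^+$, and names $\dot c_i$, such that $p_i$ forces $\dot c_i$ to be a member of $\dot\QQ$ with domain $\beta_i$ which extends the earlier ones.

\textbf{Successor step.} Let $p_i$ force that $\dot d_i$ is an extension of $\dot c_i$ in $\dot D_i$ if $i\in\dot T$, and that $\dot d_i=\dot c_i$ if $i\notin\dot T$. Lemma \ref{values}, with $\theta=\kappa^+$, gives $p_{i+1}\leq_\rho p_i$ and $\beta_{i+1}<\kappa^+$ such that $p_{i+1}\Vdash\dom\dot d_i<\beta_{i+1}$. Let $\dot c_{i+1}$ name a prolongation of $\dot d_i$ to $\beta_{i+1}$ by an injection into $Z_i$.

\textbf{Limit step $j\leq\rho$.} Take a lower bound $p_j$ by (C), let $\beta_j=\sup_{i<j}\beta_i$, and let $\dot c_j$ name the union of the earlier functions. We check that $c_j$ is thin whenever $p_j\in G$. Let $I\in V$ be countable. Since the sequence of the $\beta_i$ is in $V$, the set
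\[
J=\{i<j:I\cap[\beta_i,\beta_{i+1})\neq\emptyset\}
\]
is a countable set of $V$. So $J\cap T$ is finite, and is contained in some $k<j$. For each $i\in J\setminus k$, the function $c_j$ maps $[\beta_i,\beta_{i+1})$ injectively into $Z_i$. Hence $c_j$ is injective on $I\cap[\beta_k,\beta_j)$. On $I\cap\beta_k$ it agrees with $c_k$, and so is finite-to-one. Thus $c_j$ is thin.

In the end $p_\rho$ forces that $\dot c_\rho$ extends $\dot c_0$ and belongs to every $\dot D_i$.
\end{proof}

Now force with $\QQ$ over $V[G]$. By Lemma \ref{dist}, no sequence of ordinals of length less than $\kappa$ is added. As $\kappa$ is singular and $|\QQ|=\kappa^+$, all cofinalities are preserved. By density, the union $c$ of the generic filter has domain $\kappa^+$ and takes every colour cofinally often. It is thin over $V$ because its proper initial segments are. This proves Theorem \ref{thin}.
\end{proof}

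\begin{corollary}\label{parta}
Theorem \ref{main}$(a)$ holds.
\end{corollary}

\begin{proof}
Choose cardinals $\omega=\kappa_0<\kappa_1<\cdots$ cofinal in $\kappa$ such that $(\kappa_n,\kappa_{n+1})$ contains at least $\kappa_n$ measurable cardinals. Form $X$ by taking exactly $\kappa_n$ of these for each $n$. If $\kappa_n<\theta\leq\kappa_{n+1}$, then $|X\cap\theta|\leq\kappa_n$, so (S) holds. Normal measures on the members of $X$ form a system of large sets. Apply Theorem \ref{thin}, and then Theorem \ref{cohen} with Remark \ref{konig}.
\end{proof}

\section{The obstruction below the first fixed point}

The next result is Theorem \ref{main}$(b)$.

\begin{theorem}
Let $V\subseteq V_1$ have the same cardinals and reals, and let $\kappa$ be an infinite cardinal. If adding $\kappa$ Cohen reals over $V_1$ adds $\kappa^+$ Cohen reals over $V$, then $\aleph_\rho=\rho$ for some $\rho\leq\kappa$.
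\end{theorem}

\begin{proof}
Work in $V_1$. Thinness passes to subsets and is preserved by bijections from $V$. Since the reals are the same, every subset of a countable set of $V$ is in $V$. So a set is thin exactly when it has no infinite subset in $V$.

Work below a condition of $\CC(\kappa)$ which forces that $\dot s$ is $\CC(\kappa^+)$-generic over $V$. As $|\CC(\kappa)|=\kappa$, a single condition forces $\dot s$ to be constant on $S\times\{0\}$ for some $S\subseteq\kappa^+$ of size $\kappa^+$. A generic function is not constant on an infinite set of $V$, so $S$ is thin.

Let $\rho\leq\kappa^+$ be the least infinite cardinal which has a thin subset of size $\rho$. Then $\rho\neq\omega$. Also $\rho$ is not a successor $\mu^+$, since a bijection from $V$ would move the first $\mu$ points of the thin set into $\mu$. So $\rho$ is a limit cardinal and $\rho\leq\kappa$.

Let $\nu<\rho$ be regular, and let $\theta\leq\rho$ be the least ordinal with a thin subset of size $\nu$. By minimality, $\theta$ is a cardinal and the first $\nu$ points of that subset are cofinal in it. Moreover $\theta\neq\nu$ by the choice of $\rho$. Thus $\theta$ is a singular cardinal of cofinality $\nu$, and so $\aleph_\nu\leq\theta\leq\rho$. Taking the supremum over $\nu$ gives $\aleph_\rho=\rho$.
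\end{proof}

\section{Reaching the first fixed point}

\begin{theorem}\label{prep}
Let $\kappa$ be a cardinal of cofinality $\omega$ with $\kappa$ measurable cardinals below it. Then in some generic extension $V_1$, $\kappa$ is the first fixed point of the $\aleph$-function and the hypotheses of Theorem \ref{thin} hold.
\end{theorem}

\begin{proof}
We start with the result of Laver mentioned in the introduction (see \cite{GJM} and \cite[Lemma 3.2]{JL}).

\begin{lemma}\label{laver}
Let $\xi$ be measurable, let $\mu<\xi$ be regular and uncountable, and let $H$ be $\Col(\mu,{<}\xi)$-generic. In $V[H]$ there is a nonempty family of unbounded subsets of $\xi$ which satisfies \textup{(L1)} and in which every decreasing sequence of length less than $\mu$ has a lower bound.
\end{lemma}

\begin{proof}
View the conditions as partial functions on $\xi\times\mu$, and fix a normal measure $U$ on $\xi$. Consider the functions $F\in V$ with $\dom F\in U$ such that each $F(\nu)$ is a condition with domain contained in $[\nu,\xi)\times\mu$. Our family consists of the sets
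\[
A_F=\{\nu\in\dom F:F(\nu)\in H\}.
\]
Any condition is compatible with $F(\nu)$ for all sufficiently large $\nu\in\dom F$, so $A_F$ is unbounded.

Suppose that $e\Vdash\dot f:\dot A_F\to\theta$, where $\theta<\xi$. For each inaccessible $\nu>\mu$ in $\dom F$ with $\dom e\subseteq\nu\times\mu$, choose $e_\nu\leq e\cup F(\nu)$ deciding $\dot f(\nu)$. Then $e_\nu\rest(\nu\times\mu)\in V_\nu$. By normality there is $B\in U$ on which this restriction is a fixed condition $e'$ and the decided value is constant. Put $F'(\nu)=e_\nu\setminus e'$ for $\nu\in B$. Then $e'\leq e$ forces that $\dot A_{F'}\subseteq\dot A_F$ and that $\dot f$ is constant on $\dot A_{F'}$. This proves (L1).

Let $\langle A_{F_i}:i<\delta\rangle$ be decreasing, where $\delta<\mu$. The sequence of the $F_i$ is in $V$, by the closure of the collapse. For $i<j$, the conditions $F_i(\nu)$ and $F_j(\nu)$ are compatible for $U$-almost all $\nu$. Indeed, if they were incompatible on $B\in U$, then $A_{F_j\rest B}$ would be a nonempty subset of $A_{F_j}\setminus A_{F_i}$. By the completeness of $U$, $F(\nu)=\bigcup_{i<\delta}F_i(\nu)$ is therefore a condition for almost all $\nu$, and $A_F$ is a lower bound.
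\end{proof}

Choose $X$ as in Corollary \ref{parta}. Force with the full support iteration along $X$ whose step at $\xi$ is
\[
\Add(\lambda_\xi^+,1)*\Col(\lambda_\xi^{++},{<}\xi),
\]
and then force with $\Add(\kappa^+,1)$. Each poset and each successor cardinal is computed in the model reached so far. Here $\Add(\lambda^+,1)$ adds a Cohen subset of $\lambda^+$; its only purpose is to force $2^\lambda=\lambda^+$. Let $V_1$ be the final model.

Fix $\xi\in X$. Since $X\cap\xi$ is bounded in $\xi$, the forcing which precedes the collapse at $\xi$ has size less than $\xi$. Such forcing leaves $\xi$ measurable \cite{LS}. So Lemma \ref{laver} provides, after the collapse, a family $\LL_\xi$ satisfying (L1) and (L2). By the usual properties of the L\'evy collapse, at that point $\xi=\lambda_\xi^{+3}$ and $2^\theta=\theta^+$ for $\theta=\lambda_\xi,\lambda_\xi^+,\lambda_\xi^{++}$. All later steps are closed under decreasing sequences of length at most $\xi$, and, the support being full, so is the rest of the iteration. These facts therefore persist to $V_1$. So does (S), and we have a system of large sets on $\kappa$.

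The intervals $[\lambda_\xi,\xi)$, $\xi\in X$, partition $[\omega,\kappa)$, and each contains exactly three cardinals of $V_1$. Hence $2^\theta=\theta^+$ for all infinite cardinals $\theta<\kappa$, and the last step gives $2^\kappa=\kappa^+$. Below an uncountable cardinal $\theta<\kappa$ there are at most $3\cdot(|X\cap\theta|+1)<\theta$ infinite cardinals, whereas below $\kappa$ there are $\kappa$ of them. So $\kappa$ is the first fixed point.
\end{proof}

\begin{corollary}
Theorem \ref{main}$(c)$ holds, even without $GCH$.
\end{corollary}

\begin{proof}
Take $V_1$ from Theorem \ref{prep}. Apply Theorem \ref{thin} over $V_1$ to get $V_2$ and $c$, and then apply Theorem \ref{cohen} with Remark \ref{konig}.
\end{proof}

\begin{remark}
The fibres of $c$ form a partition of $\kappa^+$ with the properties stated in \cite[Theorems 3.1 and 5.13]{GG2}. For a partition of $\kappa$ as in \cite[Theorem 5.1]{GG2}, take $\tau<\kappa^+$ below which every colour occurs $\kappa$ times, and transfer $c\rest\tau$ to $\kappa$ by a bijection from $V_1$.
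\end{remark}

\end{document}
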